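\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Explicit Near-Ramanujan Abelian Lifts via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $H \leqslant \Sym(\ell)$ be a transitive abelian group. Jeronimo, Mittal,
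O'Donnell, Paredes and Tulsiani [ITCS 2022] constructed explicit
$(H,\ell)$-lifts $G$ of $d$-regular graphs on $\Theta(n)$ vertices with
\begin{itemize}
\item[(i)] $\lambda(G) \le 2\sqrt{d-1}+\eps$, when $\ell \le \exp(n^{\delta(d,\eps)})$, and
\item[(ii)] $\lambda(G) \le \eps d$, when $\ell \le \exp(n^{\delta_0})$ and $d$ is large.
\end{itemize}
We obtain both statements from one short argument. It gives the bound in (i)
for every $\ell \le \exp(c(d,\eps)\,n)$, a range that is optimal up to the
constant $c$.

The proof uses no encoding of walks and no non-backtracking operator. An
induction on determinants shows that good signings of a graph of large constant
girth are not too rare. Expansion shows that a signing close to a good one is
almost as good. By concentration of measure, bad signings are then
exponentially rare.

\section{Introduction}

A lift replaces each vertex of a graph by $\ell$ copies and each edge by a
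perfect matching. When the matchings come from an abelian group $H$, that group
acts on the lifted graph. Abelian lifts are therefore a source of expanders
with prescribed symmetries, which is what the quantum LDPC codes of Panteleev
and Kalachev~\cite{PK22} require. We measure expansion by $\lambda(G)$, the
second largest absolute value of an adjacency eigenvalue. For large $d$-regular
graphs, the best bound one can hope for is about $2\sqrt{d-1}$.

\subsection*{Earlier Techniques}

Bilu and Linial~\cite{BL06} built explicit expanders from repeated $2$-lifts,
and Mohanty, O'Donnell and Paredes~\cite{MOP20} reached $2\sqrt{d-1}+\eps$ in
this way. For larger groups, Agarwal et al.~\cite{ACKM19} showed that a random
cyclic lift of an $n$-vertex graph loses only a constant factor in $\lambda$,
for lift sizes up to $\exp(\Omega(n/d^2))$. They also showed that abelian lifts
cease to be good expanders beyond size $\exp(O(nd))$.

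The closest work to ours is that of Jeronimo et al.~\cite{JMOPT22}, whose main
theorem we reprove. They extend the trace method of~\cite{MOP20} to very long
walks, which they count by compressing depth-first search traversals. More
recently, Wang, Lau and Zhou~\cite{WLZ26} derandomized matrix concentration
inequalities to get near-Ramanujan lifts, but for degrees that are at least
polylogarithmic.

\subsection{Our Results and Techniques}

Throughout, $d \ge 3$ and $\eps \in (0,1)$ are fixed, and
\[
  \rho := 2\sqrt{d-1} \le d .
\]
As in~\cite{JMOPT22}, the exponent of a polynomial running time and the meaning
of ``large enough'' may depend on $d$ and $\eps$.

\begin{theorem}\label{thm:main}
There is a constant $c = c(d,\eps) > 0$ with the following property. Given a
large enough $n$ and generators of a transitive abelian group
$H \leqslant \Sym(\ell)$ with $\ell \le e^{cn}$, a deterministic algorithm
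running in time $\poly(n\ell)$ outputs a $d$-regular graph $G$ such that
\begin{itemize}
\item $G$ is an $(H,\ell)$-lift of a graph $G_0$ with $n \le |V(G_0)| \le 2n$, and
\item $\lambda(G) \le 2\sqrt{d-1}+\eps$.
\end{itemize}
\end{theorem}

This contains both regimes of the earlier theorem, with any exponent below $1$.

\begin{corollary}[{\cite[Theorem 1.1]{JMOPT22}}]\label{cor:source}
Fix any $\delta \in (0,1)$. Given a large enough $n$ and generators of a
transitive abelian group $H \leqslant \Sym(\ell)$ with
$\ell \le \exp(n^\delta)$, one can construct in deterministic time
$\poly(n\ell)$ an $(H,\ell)$-lift $G$ of a $d$-regular graph on $\Theta(n)$
vertices such that
\begin{itemize}
\item $\lambda(G) \le 2\sqrt{d-1}+\eps$, and
\item $\lambda(G) \le \eps d$ if $d \ge 9/\eps^2$.
\end{itemize}
\end{corollary}

\begin{proof}
For large $n$ we have $n^\delta \le cn$. For $d \ge 9/\eps^2$ we have
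$\rho+\eps \le 3\sqrt d \le \eps d$.
\end{proof}

Jeronimo et al.\ ask whether lift sizes between $2^{n^{\Theta(1)}}$ and
$2^{\Theta(n)}$ can be derandomized, and whether the near-Ramanujan bound
extends past the sub-exponential regime. Theorem~\ref{thm:main} answers both
questions for all $\ell \le e^{cn}$. They also have a separate result for
exactly exponential sizes~\cite[Theorem 1.3]{JMOPT22}, with a weaker eigenvalue
bound and a larger constant in the exponent. We do not reprove that trade-off.

All the work is in the following statement, which applies to every base graph
of large constant girth.

\begin{theorem}\label{thm:lift}
There are constants $g$ and $c > 0$, depending only on $d$ and $\eps$, with the
following property. Let $G$ be a $d$-regular graph of girth greater than $g$ on
$n$ vertices, with $n$ large enough. Given $G$ and generators of a transitive
abelian group $H \leqslant \Sym(\ell)$ with $\ell \le e^{cn}$, one can find in
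deterministic time $\poly(n\ell)$ an $(H,\ell)$-lift $G'$ of $G$ with
\[
  \lambda(G') \le \max\{\lambda(G), \rho\} + 3\eps .
\]
\end{theorem}

Beyond linear algebra, the only result quoted in the proof of
Theorem~\ref{thm:lift} is the bounded differences inequality. To deduce
Theorem~\ref{thm:main} we also need near-Ramanujan graphs to exist, as its case
$\ell=1$ already asserts. For this we use Friedman's theorem on random regular
graphs. The proof in~\cite{JMOPT22} uses the explicit version of that theorem
from~\cite{MOP20}, which here comes out as a consequence.

\subsection{Consequences for Quantum and Classical Codes}

The quasi-cyclic and lifted product codes of~\cite{PK22} take as input a
$(\Z_\ell,\ell)$-lift with $\lambda \le \eps d$. Theorem~\ref{thm:main} can
thus be substituted in the derandomization of these codes
in~\cite[Section 7]{JMOPT22}. It supplies every circulant size up to $e^{cn}$.

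\subsection*{Further Directions}

Our argument gives only $c = d^{-O(d/\eps)}$. Can $c$ be made polynomial in
$\eps/d$? Also, neither our construction nor that of~\cite{JMOPT22} is strongly
explicit.

\section{Preliminaries}

Graphs are simple, and $A_G$ is the adjacency matrix of $G=(V,E)$. For a
Hermitian matrix $A$, we write $\lmax(A)$ for its largest eigenvalue and
$\|A\|$ for its operator norm.

In a transitive abelian group $H \leqslant \Sym(\ell)$, an element that fixes
one point fixes all of them. So $|H| = \ell$, and we identify $[\ell]$ with $H$
acting on itself. The multiplication table can be computed from the generators
in polynomial time.

\begin{definition}[Lift]
A \emph{signing} $s$ assigns an element $s(u,v) \in H$ to each directed edge of
$G$, with $s(v,u) = s(u,v)^{-1}$. The \emph{$(H,\ell)$-lift} $G(s)$ has vertex
set $V \times H$, and joins $(u,h)$ to $(v, s(u,v)h)$ for each edge $uv$ and
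each $h \in H$.
\end{definition}

A cycle in $G(s)$ projects to a closed walk in $G$ that never backtracks, and
such a walk contains a cycle. Hence lifting does not decrease the girth.

\begin{definition}[Phase matrix]
A \emph{phase matrix} on $G$ is a Hermitian $V \times V$ matrix $A$ with
$|A_{uv}| = 1$ for $uv \in E$ and $A_{uv} = 0$ otherwise. A random phase matrix
is \emph{centered} if its entries on distinct edges are independent, take
finitely many values, and have mean zero.
\end{definition}

For a signing $s$ and a character $\chi$ of $H$, let $A_s(\chi)$ be the phase
matrix with entries $\chi(s(u,v))$. It is centered when $s$ is uniformly random
and $\chi$ is non-trivial.

\begin{fact}\label{fact:char}
The spectrum of $G(s)$ is the union, with multiplicity, of the spectra of the
$\ell$ matrices $A_s(\chi)$. In particular, for regular $G$,
\[
  \lambda(G(s)) = \max\Big\{\lambda(G),\ \max_{\chi \ne 1}\|A_s(\chi)\|\Big\}.
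\]
\end{fact}

\begin{proof}
The matrix $A_{G(s)}$ maps $f \otimes \chi$ to $(A_s(\chi) f) \otimes \chi$,
and the characters form a basis of $\mathbb{C}^H$. The trivial character gives
$A_G$.
\end{proof}

\begin{fact}\label{fact:conc}
Let $X$ and $Y$ be events in a product of $m$ finite probability spaces. If
every point of $X$ differs from every point of $Y$ in at least $t$ coordinates,
then $\Pr[X]\Pr[Y] \le e^{-t^2/m}$.
\end{fact}

\begin{proof}
The bounded differences inequality~\cite{McD89} concerns a function $F$ that
changes by at most $1$ when one coordinate changes. For $r \ge 0$, it bounds
each of $\Pr[F \ge \E F + r]$ and $\Pr[F \le \E F - r]$ by $e^{-2r^2/m}$.
Assume $X \neq \emptyset$, let $F$ be the Hamming distance to $X$, and put
$a = \E F$ and $b = \max\{t-a,0\}$. Then
$\Pr[X]\Pr[Y] \le e^{-2(a^2+b^2)/m} \le e^{-t^2/m}$.
\end{proof}

\section{Proof Strategy}

By Fact~\ref{fact:char}, we must control $\ell-1$ centered phase matrices at
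once. So each of them should have norm close to $\rho$ except with probability
well below $1/\ell$.

\medskip
\noindent\textbf{The Earlier Argument:} In~\cite{JMOPT22}, the sharp constant
and the small failure probability come from a single trace computation. This
calls for a sharp count of special non-backtracking walks of length about
$\log \ell$. These walks can be far longer than the radius at which the base
graph looks like a tree. Counting them takes two graph encodings, a walk
encoding, and a Moore-type bound for bicycle-free graphs.

\medskip
\noindent\textbf{Our Approach:} We get the constant first and the probability
afterwards. Let $x$ be slightly larger than $\max\{\lambda(G),\rho\}$, and call
a phase matrix $A$ \emph{good} if $\lmax(A) < x$.

\begin{enumerate}
\item \emph{Good matrices have probability at least $e^{-\theta n}$, where
$\theta \to 0$ as the girth grows.} Give each good $A$ the weight $\det(xI-A)$,
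and give weight zero to the others. We show that the average weight is at least
the matching polynomial at $x$, and that no single weight is much larger.

\item \emph{Changing $\eta n$ phases of a good matrix keeps $\lmax$ below
$x+\eps$, where $\eta$ does not depend on the girth.} A vector supported near
the changes lives on a small set, so expansion controls it. A vector supported
away from them does not see them.

\item \emph{Almost every matrix is within $\eta n$ changes of a good one.} This
is Fact~\ref{fact:conc}, once the girth makes $\theta$ small compared with
$\eta^2/d$.
\end{enumerate}
The method of conditional expectations then finds a signing.

\medskip
\noindent\textbf{Origins of the Ideas:} Marcus, Spielman and
Srivastava~\cite{MSS15} proved that a $\pm1$ signing with $\lmax \le \rho$
exists, using the matching polynomial~\cite{HL72,GG81} and interlacing.
Jadbabaie, Saberi and Sra~\cite{JSS26} and Beiruty~\cite{Bei26} recover their
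bipartite bound without interlacing, by putting determinant weights on good
signings and inserting one vertex at a time. Lemma~\ref{lem:det} is an averaged
form of the same device. The agreement between low moments of matching roots
and of eigenvalues goes back to Godsil~\cite{God81}.

Cutting at a light distance layer is familiar from Baker's
technique~\cite{Bak94}, and layer arguments are used to control sparse changes
to expanders in~\cite{AGS19,Alo21}. Boosting a weak probability bound by
concentration is an idea of Frieze~\cite{Fri90}. Conditional expectations of a
trace appear in~\cite{BL06}, and growing a small near-Ramanujan graph by lifts
is the plan of~\cite{MOP20}.

\section{A Tail Bound for Random Phases}

In this section $G = (V,E)$ is a $d$-regular graph on $n$ vertices.

\subsection{Good Phases Are Not Too Rare}

Let $A$ be a centered random phase matrix on $G$. For $U \subseteq V$, let
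$A_U$ be its principal submatrix on $U$, and define
\[
  D_U(z) = \det(zI - A_U), \qquad \mu_U(z) = \E\, D_U(z),
\]
with $D_\emptyset = 1$. Given $v \in U$, sums over $u \sim v$ range over the
neighbors of $v$ in $U$.

Put $M = zI - A_{U-v}$ and $a = (A_{uv})_{u \in U-v}$. Expanding along the row
and column of $v$ gives $D_U = z \det M - a^* \adj(M)\, a$. The vector $a$ is
independent of $M$. Moreover, $\E[\bar a_u a_w]$ is $1$ if $u = w \sim v$ and
is $0$ otherwise. Since $\adj(M)_{uu} = D_{U-v-u}$, we get
\begin{equation}\label{eq:cond}
  \E[D_U \mid A_{U-v}] = z\, D_{U-v} - \sum_{u \sim v} D_{U-v-u}.
\end{equation}
Taking expectations,
\begin{equation}\label{eq:rec}
  \mu_U = z\, \mu_{U-v} - \sum_{u \sim v} \mu_{U-v-u}.
\end{equation}
This is the recurrence of the matching polynomial. It has the following
classical consequence, whose short proof is recalled in Appendix~\ref{app:hl}.

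\begin{fact}[Heilmann and Lieb~\cite{HL72}]\label{fact:hl}
Every root of the monic polynomial $\mu_U$ is real and lies in $[-\rho,\rho]$.
In particular, $\mu_U(x) > 0$ for $x > \rho$.
\end{fact}

When only good matrices are kept, the recurrence survives as an inequality.

\begin{lemma}\label{lem:det}
For every $x > \rho$,
\[
  \E\big[\det(xI-A)\cdot \mathbf{1}\{\lmax(A) < x\}\big] \ \ge\ \mu_V(x).
\]
\end{lemma}

\begin{proof}
Evaluate all polynomials at $x$. Let $P_U$ be the indicator that $xI - A_U$ is
positive definite, with $P_\emptyset = 1$, and let $Z_U = \E[P_U D_U]$. For
distinct $u,v \in U$ we have
\[
  P_U D_U \ge P_{U-v} D_U
  \qquad\text{and}\qquad
  P_{U-v} D_{U-v-u} \le P_{U-v-u} D_{U-v-u}.
\]
In the first inequality, which also holds for $U=\{v\}$, both sides vanish if
$P_{U-v} = 0$. If $P_{U-v} = 1$, then Sylvester's criterion says that $P_U = 1$
exactly when $D_U > 0$, so the left side is $\max\{D_U,0\}$. The second
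inequality holds because its right side is non-negative and $P_{U-v} = 1$
implies $P_{U-v-u} = 1$.

Since $P_{U-v}$ is determined by $A_{U-v}$, we may multiply \eqref{eq:cond} by
$P_{U-v}$ and take expectations. The two inequalities then give
\begin{equation}\label{eq:ineq}
  Z_U \ \ge\ x\, Z_{U-v} - \sum_{u \sim v} Z_{U-v-u}.
\end{equation}
We show by induction on $|U|$ that $Z_U/\mu_U \ge Z_{U-v}/\mu_{U-v}$ for all
$v \in U$. Write $\kappa = Z_{U-v}/\mu_{U-v}$. The induction hypothesis for
$U-v$ gives $Z_{U-v-u} \le \kappa\, \mu_{U-v-u}$. By \eqref{eq:ineq} and
\eqref{eq:rec},
\[
  Z_U \ \ge\ \kappa\Big(x\,\mu_{U-v} - \sum_{u \sim v} \mu_{U-v-u}\Big) = \kappa\, \mu_U ,
\]
which completes the induction. Removing the vertices one at a time, we conclude
that $Z_V/\mu_V \ge Z_\emptyset/\mu_\emptyset = 1$.
\end{proof}

Large girth prevents any single matrix from contributing too much to this
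average.

\begin{lemma}\label{lem:weak}
Let $g$ be an odd positive integer, and suppose that $G$ has girth greater than
$g$. If $0<q<1$ and $x \ge \rho/q$, then
\[
  \Pr[\lmax(A) < x] \ \ge\ e^{-\theta n}, \qquad\text{where } \theta = \frac{q^{g+1}}{1-q}.
\]
\end{lemma}

\begin{proof}
A set of at most $g$ vertices induces a forest. In the permutation expansion of
the corresponding principal minor of $A$, only perfect matchings contribute,
and each gives a product of factors $-|A_{uv}|^2 = -1$. So for $j \le g$, the
coefficient of $z^{n-j}$ in $D_V(z)$ is not random, and equals the same
coefficient of $\mu_V(z)$. Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of
$A$ and $\beta_1,\dots,\beta_n$ the roots of $\mu_V$. By Newton's identities,
$\sum_i p(\alpha_i) = \sum_i p(\beta_i)$ for every polynomial $p$ of degree at
most $g$.

Let $T(t) = -\sum_{j=1}^g t^j/j$. For $t < 1$,
\[
  \ln(1-t) - T(t) = -\int_0^t \frac{y^g}{1-y}\, dy .
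\]
This is at most $0$ because $g$ is odd, and it is at least $-\theta$ when
$|t| \le q$. Fact~\ref{fact:hl} gives $|\beta_i/x| \le q$. Therefore, whenever
$\lmax(A) < x$,
\[
  \sum_i \ln\Big(1-\frac{\alpha_i}{x}\Big)
  \le \sum_i T\Big(\frac{\alpha_i}{x}\Big)
  = \sum_i T\Big(\frac{\beta_i}{x}\Big)
  \le \sum_i \ln\Big(1-\frac{\beta_i}{x}\Big) + \theta n ,
\]
that is, $\det(xI-A) \le e^{\theta n}\mu_V(x)$. Lemma~\ref{lem:det} now gives
$\mu_V(x) \le e^{\theta n}\mu_V(x)\Pr[\lmax(A) < x]$, and we divide by
$\mu_V(x)>0$.
\end{proof}

\subsection{Changing a Few Phases}

The next lemma is deterministic and makes no assumption on the girth.

\begin{lemma}\label{lem:stable}
Let $R = \lceil 2d/\eps \rceil$ and $\eta = \eps/(2d^{R+1})$. If two phase
matrices $A$ and $A'$ on $G$ differ on at most $\eta n$ edges, then
\[
  \lmax(A) \le \max\{\lmax(A'),\, \lambda(G)\} + \eps .
\]
\end{lemma}

\begin{proof}
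For $0 \le j < R$, let $S_j$ be the set of vertices within distance $j$ of an
endpoint of an edge on which $A$ and $A'$ differ. Then
$|S_j| \le 2\eta n(1 + d + \dots + d^{R-1}) \le \eta d^R n$.

Fix a unit vector $f \in \mathbb{C}^V$, and give each edge $uv$ the weight
$2|f_u||f_v|$. The total weight is at most
$\sum_{uv \in E}(|f_u|^2+|f_v|^2) = d$. The edge boundaries of
$S_0,\dots,S_{R-1}$ are disjoint, so one of these sets, call it $S$, has a
boundary of weight at most $d/R \le \eps/2$. Write $f = y + w$ with $y$
supported on $S$ and $w$ supported outside $S$. Then
\[
  f^*Af \le y^*Ay + w^*Aw + \eps/2 .
\]
The two matrices agree outside $S$, so
$w^*Aw = w^*A'w \le \lmax(A')\|w\|^2$. For the other term, let $|y|$ be the
vector of absolute values of $y$. Splitting off its component along the
all-ones vector and applying Cauchy--Schwarz, we get
\[
  y^*Ay \le |y|^{T} A_G |y|
  \le \lambda(G)\|y\|^2 + \frac dn \|y\|_1^2
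  \le \Big(\lambda(G) + \frac{d|S|}{n}\Big)\|y\|^2
  \le \Big(\lambda(G) + \frac\eps2\Big)\|y\|^2 .
\]
The lemma follows because $\|y\|^2 + \|w\|^2 = 1$.
\end{proof}

\subsection{Bad Phases Are Exponentially Rare}

\begin{theorem}\label{thm:tail}
There are constants $g$ and $\gamma > 0$, depending only on $d$ and $\eps$,
such that if $G$ has girth greater than $g$, then every centered random phase
matrix $A$ on $G$ satisfies
\[
  \Pr\big[\|A\| > \max\{\lambda(G),\rho\} + 2\eps\big] \le 2e^{-\gamma n}.
\]
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:stable}, and put $\gamma = \eta^2/d$ and
$q = \rho/(\rho+\eps)$. Choose an odd $g$ with $q^{g+1}/(1-q) \le \gamma$. Let
$x = \max\{\lambda(G),\rho\} + \eps$, so that $x \ge \rho/q$. Consider the events
\[
  X = \{\lmax(A) < x\}, \qquad Y = \{\lmax(A) > x+\eps\}
\]
in the product space with one coordinate for each of the $dn/2$ edges. By
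Lemma~\ref{lem:stable}, a matrix in $X$ and a matrix in $Y$ differ on more than
$\eta n$ edges. So Fact~\ref{fact:conc} gives
$\Pr[X]\Pr[Y] \le e^{-2\gamma n}$. Lemma~\ref{lem:weak} gives
$\Pr[X] \ge e^{-\gamma n}$, and hence $\Pr[Y] \le e^{-\gamma n}$. The same bound
holds for $-A$, which is also centered.
\end{proof}

\section{Instantiation of the Main Result}

\subsection{Finding the Signing}

A trace will serve as the potential function. Its expectation is bounded by
Theorem~\ref{thm:tail}, so walks are needed only to evaluate it.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take $g$ and $\gamma$ from Theorem~\ref{thm:tail}, and set
\[
  b = \max\{\lambda(G),\rho\} + 2\eps, \qquad
  k = \lceil d/\eps\rceil \cdot \lceil \log_2(3n\ell) \rceil, \qquad
  \Phi(s) = \sum_{\chi \ne 1} \tr\big(A_s(\chi)^{2k}\big).
\]
By Fact~\ref{fact:char}, it is enough to find a signing with
$\Phi(s) \le (b+\eps)^{2k}$.

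\medskip
\noindent\emph{The expectation.} Since $1 \le b \le 2d$, Bernoulli's inequality
gives $(1+\eps/b)^{2\lceil d/\eps\rceil} \ge 2$, and so
$(1+\eps/b)^{2k} \ge 3n\ell$. We also have $d^{2k} \le (6n\ell)^C$, where
$C = 2\lceil d/\eps\rceil \log_2 d$. Put $c = \gamma/(2C)$. Then
$d^{2k} \le e^{\gamma n}$ when $\ell \le e^{cn}$ and $n$ is large enough. Every
phase matrix on $G$ has norm at most $d$. For a uniformly random $s$,
Theorem~\ref{thm:tail} therefore gives
\[
  \E\, \Phi(s) \le n\ell\big(b^{2k} + 2e^{-\gamma n} d^{2k}\big)
  \le 3n\ell\, b^{2k} \le (b+\eps)^{2k}.
\]

\noindent\emph{The algorithm.} Fix the labels one edge at a time. For each edge,
try all $\ell$ values and keep one that minimizes the conditional expectation
of $\Phi$. The final signing satisfies $\Phi(s) \le \E\,\Phi$.

It remains to compute these conditional expectations. By Fact~\ref{fact:char},
\[
  \Phi(s) + \tr\big(A_G^{2k}\big) = \tr\big(A_{G(s)}^{2k}\big) = \ell \cdot N(s),
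\]
where $N(s)$ is the number of closed walks of length $2k$ in $G$ whose labels
multiply to the identity. There are at most $n d^{2k} = \poly(n\ell)$ walks of
this length, so we can list them. Orient each edge arbitrarily. Since $H$ is
abelian, the product along a given walk is $\prod_{e} s(e)^{m_e}$, where $m_e$
is the net number of traversals of $e$. The factors remain independent when
some labels are fixed. So the distribution of the product is obtained exactly
from $|E|$ convolutions on $H$, using rationals with denominator $\ell^{|E|}$.
This takes time $\poly(n\ell)$.
\end{proof}

\subsection{The Base Graph}

We start from a graph small enough to find by exhaustive search. Two standard
results guarantee that it exists.

\begin{theorem}\label{thm:seed}
Fix $d \ge 3$, $\eps > 0$ and $g$. Let $F$ be a uniformly random simple
$d$-regular graph on $m$ vertices. As $m \to \infty$ through even integers,
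\begin{itemize}
\item $\Pr[\lambda(F) \le \rho+\eps]$ tends to $1$
  (Friedman~\cite{Fri08}; see also~\cite{Bor20}), and
\item $\Pr[F \text{ has girth greater than } g]$ tends to a positive limit
  (Bollob\'as~\cite{Bol80}).
\end{itemize}
Hence a graph with both properties exists for every large enough even $m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ and $c$ from Theorem~\ref{thm:lift} with $\eps/10$ in place of $\eps$,
and fix a rational number $\rho' \in (\rho, \rho+\eps/10)$. Let
$m = 2\lceil \sqrt{\log_2 n}\,\rceil$. There are at most $2^{m^2} = \poly(n)$
graphs on $m$ labeled vertices. By Theorem~\ref{thm:seed}, one of them is a
$d$-regular graph $F$ with girth greater than $g$ and $\lambda(F) \le \rho'$.
We find it by trying them all. The eigenvalue condition can be tested exactly:
it says that the two rational matrices $\rho' I \pm (A_F - \frac dm J)$ are
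positive semidefinite, where $J$ is the all-ones matrix.

We now apply Theorem~\ref{thm:lift} three times. The girth stays above $g$
throughout, and the size conditions below hold for large enough $n$.
\begin{enumerate}
\item Lift $F$ by the cyclic group of order $m^2 \le e^{cm}$. The result has
$m^3$ vertices.
\item Lift this graph by the cyclic group of order
$\lceil n/m^3\rceil \le 2^{m^2} \le e^{cm^3}$. The result $G_0$ has between $n$
and $n+m^3 \le 2n$ vertices.
\item Lift $G_0$ by $H$, which has order $\ell \le e^{cn} \le e^{c|V(G_0)|}$.
The result is $G$.
\end{enumerate}
Each step takes time $\poly(n\ell)$ and increases $\max\{\lambda,\rho\}$ by at
most $3\eps/10$. Therefore $\lambda(G) \le \rho' + 9\eps/10 \le \rho + \eps$.
\end{proof}

\appendix

\section{Roots of the Matching Polynomial}\label{app:hl}

We recall the induction of Heilmann and Lieb~\cite{HL72}.

\begin{proof}[Proof of Fact~\ref{fact:hl}]
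The coefficients of $\mu_U$ are real. So it is enough to show that
$\mu_U(z) \ne 0$ when (a) $\im z > 0$, or (b) $z$ is real and $|z| > \rho$. We
prove this by induction on $|U|$, together with a claim about the ratios
$r(U,v) = \mu_U(z)/\mu_{U-v}(z)$. In case (a), $\im r(U,v) > 0$. In case (b),
$|r(U,v)| \ge \sqrt{d-1}$ whenever $v$ has at most $d-1$ neighbors in $U$.

By \eqref{eq:rec},
\[
  r(U,v) = z - \sum_{u \sim v} \frac{1}{r(U-v,u)} .
\]
In case (a), $z$ and every $-1/r(U-v,u)$ have positive imaginary part, and
hence so does $r(U,v)$. In case (b), each $u \sim v$ has at most $d-1$
neighbors in $U-v$. If $v$ has $j$ neighbors in $U$, it follows that
$|r(U,v)| > \rho - j/\sqrt{d-1}$. The right side is at least $\sqrt{d-1}$ for
$j \le d-1$, and it is positive for $j = d$. In both cases $r(U,v) \ne 0$, so
$\mu_U(z) \ne 0$.
\end{proof}

\end{document}
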